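\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,bm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\eCSP}{\exists\mathrm{CSP}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{Testing Assignments to Constraint Satisfaction Problems:\\ An Elementary Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Valeriote, and Yoshida proved the following dichotomy for a finite relational structure $\bfA$.
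\begin{itemize}
\itemsep=0pt
\item When $\bfA$ has both majority and Maltsev polymorphisms, assignments to $\CSP(\bfA)$ can be tested with one-sided error and constantly many queries.
\item In all other cases, no constant number of queries suffices.
\end{itemize}
We give a short, self-contained proof. The tester lets variables vote on subsets of the solution set and rejects when two votes differ. It is non-adaptive and makes $O(2^{|A|}/\epsilon)$ queries. The lower bound comes from two explicit constructions on the hypercube.

We also give a self-contained proof of their trichotomy for instances with existential quantifiers. Its linear lower bound now holds for two-sided error, which answers one of their questions.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

A property tester reads a small part of an object and decides whether the object has a given property or is far from having it. Here the object is an assignment $f$, and the property is that of satisfying a known instance of a constraint satisfaction problem. The variables carry weights, which determine the distance between assignments. A query reveals the value of $f$ at one variable, and queries are the only cost.

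Fix a finite relational structure $\bfA=(A;\Gamma)$. The instances that use only relations from $\Gamma$ form the problem $\CSP(\bfA)$. Allowing existentially quantified variables, which cannot be queried, gives $\eCSP(\bfA)$. The question is how the number of queries depends on $\bfA$.

\subsection{Contributions}

Chen, Valeriote, and Yoshida~\cite{CVY16,CVY19} answered this question in terms of the \emph{polymorphisms} of $\bfA$. These are the operations on $A$ under which each relation of $\Gamma$ is closed, when they are applied coordinatewise. We write $\approx$ for an equation that holds for all values of its variables.

\begin{definition}
A \emph{Maltsev} operation satisfies $p(x,y,y)\approx p(y,y,x)\approx x$. A \emph{near-unanimity} operation has arity at least three and satisfies $t(x,\dots,x,y,x,\dots,x)\approx x$ for each position of $y$. A ternary near-unanimity operation is a \emph{majority} operation.
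\end{definition}

Our main contribution is a simpler proof of their dichotomy.

\begin{theorem}[\cite{CVY16,CVY19}]\label{the:csp}
The following hold for every finite relational structure $\bfA$.
\begin{itemize}
\itemsep=0pt
\item[(1)] If $\bfA$ has majority and Maltsev polymorphisms, then $\CSP(\bfA)$ has a constant-query tester with one-sided error.
\item[(2)] Otherwise, $\CSP(\bfA)$ has no constant-query tester, even with two-sided error.
\end{itemize}
\end{theorem}

The same tools give their trichotomy. In~\cite{CVY16}, part~(3) is proved for one-sided error, and the two-sided case is posed as an open problem.

\begin{theorem}\label{the:ecsp}
The following hold for every finite relational structure $\bfA$.
\begin{itemize}
\itemsep=0pt
\item[(1)] If $\bfA$ has majority and Maltsev polymorphisms, then $\eCSP(\bfA)$ has a constant-query tester with one-sided error.
\item[(2)] If $\bfA$ has a near-unanimity polymorphism but no Maltsev polymorphism, then $\eCSP(\bfA)$ has a sublinear-query tester with one-sided error. It has no constant-query tester, even with two-sided error.
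\item[(3)] Otherwise, testing $\eCSP(\bfA)$ takes linearly many queries, even with two-sided error.
\end{itemize}
\end{theorem}

Apart from textbook facts, everything that we use is proved below.

\subsection{Proof outline}

\paragraph{Majority and Maltsev $\Rightarrow$ constant-query testable.}
The value of a variable decides whether a solution lies in certain subsets of the solution set. There are at most $2^{|A|}$ such subsets, and $f$ makes the variable vote on each of them. We compare the votes of a random variable with those of other random voters. The Maltsev operation shows that two variables whose votes agree have compatible values. The majority operation then extends the values of all variables that are never outvoted to a solution.

This one step replaces the factoring, splitting, and isomorphism reductions of~\cite{CVY16}, the induction on domain size that combines them, and the theory of subdirectly irreducible algebras behind them.

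\paragraph{Constant-query testable $\Rightarrow$ majority and Maltsev.}
We put all violations in one random direction of a hypercube. A bounded set of queries can notice only boundedly many directions. If there is no Maltsev polymorphism, the constraints are inequalities on edges. If there is a Maltsev polymorphism but no majority polymorphism, a short computation produces an abelian group, and the constraints are linear equations on squares. One reduction turns either system into an instance of $\CSP(\bfA)$.

The proof in~\cite{CVY16} relies here on tame congruence theory~\cite{HM}, reductions for varieties and for constants~\cite{Yos16,BY}, the hardness of sparse linear systems~\cite{BHR}, and the Ruzsa--Szemer\'edi graphs constructed in~\cite{FLNRRS}. We need none of these results.

\paragraph{Near-unanimity $\Leftrightarrow$ $\eCSP(\bfA)$ is sublinear-query testable.}
The tester samples variables, as in~\cite{BY,CVY16}. For the converse, we show that without near-unanimity the same reduction applies to every linear code over some prime field. This avoids Barto's theorem on congruence distributivity~\cite{Barto}, the pentagon structures of~\cite{BCV}, and Valiant's monotone formulas~\cite{Valiant}.

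\subsection{Related work}

The classification in~\cite{CVY16,CVY19} extends those for list homomorphisms~\cite{Yos16} and Boolean structures~\cite{BY}. We know of no other proof of it. Its consistency test, which compares variables linked by isomorphisms with their plurality value, is the closest precursor of our tester. Testing satisfiability in the bounded-degree model is a different problem, classified in~\cite{Fei,Yos26}. The tester in~\cite{Yos26} also links membership conditions that are equivalent at different variables.

Several of our ingredients are adapted from earlier work. Lemma~\ref{lem:reduction} is the classical indicator construction~\cite{Geiger}, written with long codes~\cite{BGS}. Lemma~\ref{lem:no-maltsev} uses the distributions of Fischer et al.~\cite{FLNRRS}, as does~\cite{CVY16}, but places them on the known induced matchings of the hypercube (see~\cite[Section~3]{FHS} and the references there). The equations in Lemma~\ref{lem:affine-hard} are a variant of the axis-parallel multilinearity test~\cite{BFL}. The use of dual distance in Theorem~\ref{the:linear} is standard~\cite{BHR}.

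The algebraic facts that we need are known in substance, and we prove them directly. Lemma~\ref{lem:group} follows the argument that abelian Maltsev algebras are affine~\cite{Gumm}. Lemma~\ref{lem:no-nu} draws on the cube terms and forks of Berman et al.~\cite{BIMMVW}, the critical relations of Kearnes and Szendrei~\cite{KS}, and the essential relations of absorption theory~\cite{BK}.

\subsection{Open problems}

We do not settle the other question of~\cite{CVY16}, which asks when $\CSP(\bfA)$ is sublinear-query testable. Our linear lower bound uses very many quantified variables. We have also made no effort on the growth rate in Theorem~\ref{the:csp}(2), for which the constructions used in~\cite{CVY16} give better bounds.

\subsection{Organization}

Section~\ref{sec:pre} contains the definitions and the reduction. Sections~\ref{sec:const} and~\ref{sec:non-const} prove Theorem~\ref{the:csp}. Sections~\ref{sec:sublin} and~\ref{sec:non-sublin} are needed only for Theorem~\ref{the:ecsp}.

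\section{Preliminaries}\label{sec:pre}

We write $[k]=\{1,\dots,k\}$. The structure $\bfA=(A;\Gamma)$ is fixed throughout.

\paragraph{Constraint satisfaction problems.}
An instance $\caI$ of $\eCSP(\bfA)$ has free variables $V$, quantified variables, constraints $\langle(x_1,\dots,x_r),R\rangle$ with $R\in\Gamma$, and weights $\bw:V\to[0,1]$ of sum one. An assignment $f:V\to A$ \emph{satisfies} $\caI$ if some extension of it to the quantified variables satisfies all constraints. The instances of $\CSP(\bfA)$ are those without quantified variables. We write $S\subseteq A^V$ for the set of satisfying assignments, which is assumed to be nonempty. Every polymorphism preserves $S$, as one sees by applying it to the extensions.

\paragraph{Algebras.}
By a \emph{term} we mean a polymorphism $t$ with $t(x,\dots,x)\approx x$. Terms include the projections and are closed under composition. Let $\bbA$ be the algebra on $A$ whose operations are the terms. Its identities also hold in subalgebras of its powers and in their quotients. A \emph{subuniverse} is a set closed under all terms. Singletons are subuniverses, and so is any relation defined from subuniverses by conjunction and existential quantification.

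The set $F$ of binary terms is a subuniverse of $\bbA^{A^2}$. Let $0,1\in F$ be the first and second projections. Then $b(0,1)=b$ for all $b\in F$, and an equation such as $t(1,0,0)=0$ in $F$ is just the identity $t(y,x,x)\approx x$.

A binary relation $R$ is \emph{rectangular} if $(a,b),(a',b),(a',b')\in R$ implies $(a,b')\in R$. A relation of any arity is \emph{rectangular at $j$} if it is rectangular as a relation between coordinate $j$ and the remaining coordinates. A Maltsev operation maps the three pairs above to the fourth, so a relation that it preserves is rectangular at every coordinate.

\subsection{Assignment problems}

An assignment is \emph{$\epsilon$-far} if it differs from every $s\in S$ on a set of weight more than $\epsilon$. A \emph{tester} knows $\caI$ and $\epsilon$. It accepts satisfying assignments and rejects $\epsilon$-far ones, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a satisfying assignment. As in~\cite{CVY16}, the words constant, sublinear, and linear refer to the number $n$ of free variables, with $\epsilon$ fixed.

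\subsubsection{A gap-preserving local reduction}

Let $\Sigma$ be a finite alphabet with at least two letters, and let $K$ be a finite nonempty set of positions. For a position $v$ and a map $\alpha:\Sigma\to A$, define a function on words by $\varphi_{v,\alpha}(u)=\alpha(u(v))$.

\begin{definition}\label{def:closed}
A nonempty relation $T=\{u_1,\dots,u_m\}\subseteq\Sigma^K$ \emph{yields} a word $u\in\Sigma^K$ if some polymorphism $t$ satisfies
\begin{equation}\label{eq:yield}
t\bigl(\alpha(u_1(v)),\dots,\alpha(u_m(v))\bigr)=\alpha(u(v))
\qquad\text{for all } v\in K \text{ and } \alpha:\Sigma\to A.
\end{equation}
It is \emph{closed} if it yields only its own members. It is \emph{nondegenerate} if any two of the functions $\varphi_{v,\alpha}$, $v\in K$, that agree on $T$ agree everywhere.
\end{definition}

Thus~\eqref{eq:yield} is a list of identities in which the letters serve as variables. Taking $\alpha$ constant shows that $t$ is a term.

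\begin{example}\label{ex:order}
The relation $\{00,01,11\}$ yields $10$ exactly when some polymorphism satisfies $t(x,x,y)\approx y$ and $t(x,y,y)\approx x$. So it is closed if $\bfA$ has no Maltsev polymorphism.

This relation is nondegenerate, as is every relation of arity at least two whose binary projections all equal $\Sigma^2$. Indeed, in both cases every letter occurs at every position, and agreement of $\varphi_{v,\alpha}$ with $\varphi_{v',\beta}$ for $v\ne v'$ forces $\alpha$ and $\beta$ to be the same constant.
\end{example}

A \emph{check} on a set $X$ of positions is a pair $(K,T)$, where $K\subseteq X$ is its \emph{scope} and $T\subseteq\Sigma^K$ is closed and nondegenerate. A word $f\in\Sigma^X$ \emph{passes} the check if $f|_K\in T$, and \emph{fails} it otherwise.

\begin{lemma}\label{lem:reduction}
Given checks on $X$ with scopes of size at most $k$, there are an instance $\caI$ of $\CSP(\bfA)$ and a map $f\mapsto\hat f$ from words to assignments with the following properties.
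\begin{itemize}
\itemsep=0pt
\item[(1)] Each value of $\hat f$ depends on at most $k$ positions of $f$. At most $|A|^{|\Sigma|}|X|$ variables have positive weight, and the value at each of these depends on at most one position.
\item[(2)] If $f$ passes all checks, then $\hat f$ satisfies $\caI$.
\item[(3)] If more than $\delta|X|$ positions are needed to meet the scopes of all checks that $f$ fails, then $\hat f$ is $\delta|A|^{-|\Sigma|}$-far.
\end{itemize}
\end{lemma}

\begin{proof}
The variables are the functions $\varphi:\Sigma^X\to A$ that depend on at most $k$ positions, and $\hat f(\varphi)=\varphi(f)$. The weights are the distribution of $\varphi_{v,\alpha}$ for uniformly random $v$ and $\alpha$. For each check $(K,T)$ and each $R\in\Gamma$, impose $\langle(\varphi_1,\dots,\varphi_r),R\rangle$ whenever the $\varphi_j$ depend only on $K$ and $(\varphi_1(u),\dots,\varphi_r(u))\in R$ for all $u\in T$. Properties (1) and (2) are immediate.

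For (3), let $s$ satisfy $\caI$, and let $W$ be the set of positions $v$ such that $s$ and $\hat f$ differ at some $\varphi_{v,\alpha}$. They then differ on weight at least $|A|^{-|\Sigma|}|W|/|X|$. So it suffices to show that $f$ passes each check $(K,T)$ with $K\cap W=\emptyset$.

Write $T=\{u_1,\dots,u_m\}$. For $a\in A^m$, choose a function $\psi_a$ that depends only on $K$ and has $\psi_a(u_i)=a_i$ for all $i$. Whenever possible, choose one of the form $\varphi_{v,\alpha}$ with $v\in K$; by nondegeneracy, at most one function of this form qualifies. The constraints ensure that $t(a)=s(\psi_a)$ is a polymorphism. For $v\in K$ we have
\[
t\bigl(\alpha(u_1(v)),\dots,\alpha(u_m(v))\bigr)=s(\varphi_{v,\alpha})=\alpha(f(v)).
\]
Hence $T$ yields $f|_K$, and $f|_K\in T$ because $T$ is closed.
\end{proof}

Weights equal to zero are only a convenience. Averaging $\bw$ with the uniform distribution removes them and loses a factor of two in (3).

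\subsubsection{Near-unanimity polymorphisms}

Given an instance and an assignment $f$, call $W\subseteq V$ \emph{extendable} if some $s\in S$ agrees with $f$ on $W$.

\begin{lemma}[Baker and Pixley~\cite{BP}]\label{lem:helly}
Suppose that $\bfA$ has a $(k+1)$-ary near-unanimity polymorphism. If all subsets of $W$ of size at most $k$ are extendable, then so is $W$.
\end{lemma}

\begin{proof}
Use induction on $|W|$. If $|W|>k$, pick distinct $x_0,\dots,x_k\in W$, and take $s_i\in S$ agreeing with $f$ on $W\setminus\{x_i\}$. The polymorphism maps $s_0,\dots,s_k$ to a member of $S$ that agrees with $f$ on $W$.
\end{proof}

\section{Constant-Query Testability}\label{sec:const}

Suppose that $\bfA$ has majority and Maltsev polymorphisms. Fix an instance of $\eCSP(\bfA)$ and an assignment $f$.

An \emph{event} is a subset $E\subseteq S$. A variable $x$ \emph{decides} $E$ if $E=\{s\in S\mid s(x)\in B\}$ for some $B\subseteq A$. So each variable decides at most $2^{|A|}$ events. Let $V_E$ be the set of variables that decide $E$. A variable $x\in V_E$ \emph{votes yes} on $E$ if $f(x)=s(x)$ for some $s\in E$, and \emph{votes no} otherwise.

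\begin{lemma}\label{lem:pair}
Suppose that $\{x\}$ is extendable and that $x$ and $y$ vote alike on every event that both decide. Then $\{x,y\}$ is extendable.
\end{lemma}

\begin{proof}
The relation $R=\{(s(x),s(y))\mid s\in S\}$ is rectangular. The event
\[
E=\{s\in S\mid (f(x),s(y))\in R\}
\]
is decided by $y$. It is also decided by $x$: if $s\in E$ and $s'\in S$ have $s(x)=s'(x)$, then $R$ contains $(f(x),s(y))$, $(s(x),s(y))$, and $(s(x),s'(y))$, so $s'\in E$.

Some $s\in S$ has $s(x)=f(x)$, and this $s$ lies in $E$. So $x$ votes yes, and hence $y$ does too. This gives $(f(x),f(y))\in R$.
\end{proof}

\begin{algorithm}[ht]
\caption{One round of the tester}\label{alg:vote}
\begin{algorithmic}[1]
\State Draw $x\in V$ with probability $\bw(x)$ and query it. Reject if $\{x\}$ is not extendable.
\For{each event $E$ decided by $x$}
\State Draw $y\in V_E$ with probability $\bw(y)/\bw(V_E)$ and query it.
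\State Reject if $x$ and $y$ vote differently on $E$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{the:const}
If $\bfA$ has majority and Maltsev polymorphisms, then $\eCSP(\bfA)$, and hence $\CSP(\bfA)$, has a non-adaptive tester with one-sided error and $O(2^{|A|}/\epsilon)$ queries.
\end{theorem}

\begin{proof}
Run $\lceil3/\epsilon\rceil$ independent rounds of Algorithm~\ref{alg:vote}, and accept if none rejects. If $f\in S$, then every vote on $E$ states correctly whether $f\in E$, and we accept.

Call $x$ \emph{good} if $\{x\}$ is extendable and, for every event $E$ that $x$ decides, more than half of the weight of $V_E$ votes as $x$ does. Two strict majorities intersect, so two good variables vote alike on every event that both decide. By Lemmas~\ref{lem:pair} and~\ref{lem:helly}, the set of good variables is extendable.

If $f$ is $\epsilon$-far, the other variables therefore have weight more than $\epsilon$. A round that starts at one of them rejects with probability at least $1/2$. So we accept with probability at most $(1-\epsilon/2)^{3/\epsilon}<1/3$.
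\end{proof}

\section{Non Constant-Query Testability}\label{sec:non-const}

Both lower bounds in this section use the following form of Yao's principle.

\begin{lemma}\label{lem:hidden}
Fix $\Sigma$ and $k$. Suppose that for all large $d$ there are checks on a set $X$, with scopes of size at most $k$, and random words $f_i,f_i'\in\Sigma^X$ for $i\in[d]$, such that:
\begin{itemize}
\itemsep=0pt
\item[(a)] $f_i$ passes all checks;
\item[(b)] with probability at least $9/10$, $f_i'$ fails more than $|X|/16$ checks with disjoint scopes;
\item[(c)] for each $Q\subseteq X$, the words $f_i|_Q$ and $f_i'|_Q$ have the same distribution for all but at most $|Q|^2$ indices $i$.
\end{itemize}
Then $\CSP(\bfA)$ is not constant-query testable.
\end{lemma}

\begin{proof}
Suppose that $q$ queries suffice for $\epsilon=|A|^{-|\Sigma|}/16$. Run the tester on the instance from Lemma~\ref{lem:reduction}, with $i$ uniformly random. It accepts $\hat f_i$ with probability at least $2/3$, and $\hat f_i'$ with probability at most $1/3+1/10$.

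Once its coins are fixed, the tester is a decision tree that reads at most $kq$ letters of the word along each branch. The whole tree mentions a set $Q$ of at most $|\Sigma|^{kq}$ positions. By (c), the two acceptance probabilities differ by at most $|\Sigma|^{2kq}/d$. This is a contradiction for large $d$.
\end{proof}

\subsection{Structures without a Maltsev polymorphism}

\begin{lemma}\label{lem:no-maltsev}
If $\bfA$ has no Maltsev polymorphism, then $\CSP(\bfA)$ is not constant-query testable.
\end{lemma}

\begin{proof}
Let $\Sigma=\{0,1\}$ and $X=\{0,1\}^d$. Call a vertex even or odd according to the sum of its coordinates. For each hypercube edge $uv$ with $u$ even, require $f(u)\le f(v)$. These are checks by Example~\ref{ex:order}.

Let $X_i$ consist of the even vertices whose $i$th coordinate is $0$ and the odd vertices whose $i$th coordinate is $1$. An edge inside $X_i$ must have direction $i$, so $X_i$ induces a perfect matching $M_i$ with $|X|/4$ edges. Outside $X_i$, let both $f_i$ and $f_i'$ be $0$ on even vertices and $1$ on odd vertices. This satisfies every edge not in $M_i$. For each edge of $M_i$, draw an independent uniform bit $b$. Give its even and odd ends the values $(b,b)$ in $f_i$, and $(b,1-b)$ in $f_i'$.

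Then (a) holds. The word $f_i'$ fails the edges of $M_i$ independently with probability $1/2$, which gives (b) for large $d$. If $Q$ contains no edge of $M_i$, then both words are uniform on $Q\cap X_i$ and take the same fixed values on the rest of $Q$. Since $Q$ contains at most $|Q|^2$ edges, (c) holds.
\end{proof}

\subsection{Structures with a Maltsev but no majority polymorphism}

An \emph{affine factor} of $\bfA$ is a quotient $G$ of a subalgebra of a finite power of $\bbA$, with $|G|\ge2$, together with an abelian group structure on $G$ for which every term is \emph{additive}:
\[
t(x_1+y_1,\dots,x_m+y_m)=t(x_1,\dots,x_m)+t(y_1,\dots,y_m).
\]
We construct one in a form that will also serve in Section~\ref{sec:non-sublin}. For $c\in F$, let
\[
L_c=\{g(0,0,c)\mid g\text{ is a term with } g(x,y,y)\approx x\}.
\]
This is a subuniverse of $F$ containing $0$, since the terms $g$ in question include the first projection and are closed under applying terms.

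\begin{lemma}\label{lem:group}
Let $B=L_c$ and suppose that $c\in B$. Suppose that a subuniverse $P\subseteq B^3$ is rectangular at its last coordinate and contains $(c,0,0)$, $(0,c,0)$, and $(0,0,c)$, but not $(0,0,0)$. Then $\bfA$ has an affine factor.
\end{lemma}

\begin{proof}
For $b\in B$, fix a term $g_b$ with $g_b(x,y,y)\approx x$ and $g_b(0,0,c)=b$. In $B^2$ we have
\begin{equation}\label{eq:pairs}
g_b\bigl((a,0),(0,0),(0,c)\bigr)=(a,b),\qquad
g_b\bigl((0,a),(0,0),(c,0)\bigr)=(b,a).
\end{equation}
So $(0,0)$, $(c,0)$, and $(0,c)$ generate $B^2$, and every pair in $B^2$ can be completed to a triple in $P$ by a last coordinate. Call two pairs equivalent if they have a common completion. This relation is transitive by rectangularity and is preserved by terms, so it is a congruence. Let $G$ be the quotient, and write $[a,b]$ for the class of $(a,b)$.

We have $[c,0]=[0,c]$. This class differs from $[0,0]$, since otherwise rectangularity would put $(0,0,0)$ in $P$. Taking $a=0$ in~\eqref{eq:pairs} gives $[0,b]=[b,0]$; denote this class by $[b]$. Now~\eqref{eq:pairs} reads
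\[
[a,b]=g_b([a],[0],[c])=[b,a].
\]
The middle expression equals $[g_b(a,0,c)]$, so $b\mapsto[b]$ is onto $G$. The display also shows that $[a]+[b]:=[a,b]$ is a well-defined commutative operation with neutral element $o=[0]$. Every term is additive, because $(a,b)\mapsto[a,b]$ and $b\mapsto[b]$ are homomorphisms. Finally, the additivity of $g_b$ gives associativity and inverses:
\begin{gather*}
(x+y)+[b]=g_b(x+y,o,[c])=g_b(x,o,o)+g_b(y,o,[c])=x+(y+[b]),\\
g_b(o,[c],o)+[b]=g_b(o,[c],o)+g_b(o,o,[c])=g_b(o,[c],[c])=o.\qedhere
\end{gather*}
\end{proof}

\begin{corollary}\label{cor:affine}
If $\bfA$ has a Maltsev polymorphism $p$ but no majority polymorphism, then it has an affine factor.
\end{corollary}

\begin{proof}
The terms $b(x,p(x,y,z))$ for $b\in F$ show that $L_1=F$. Let $P\subseteq F^3$ be generated by $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$. A term mapping these to $(0,0,0)$ would be a majority operation, so $(0,0,0)\notin P$. Since $p$ preserves $P$, Lemma~\ref{lem:group} applies with $c=1$.
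\end{proof}

\begin{lemma}\label{lem:subspaces}
If $\bfA$ has an affine factor $G$, then there is a prime $\ell$ such that every linear subspace of every $\bbZ_\ell^K$ is closed.
\end{lemma}

\begin{proof}
Identify $\bbZ_\ell$ with a subgroup of $G$ of prime order. Suppose that a subspace $\{u_1,\dots,u_m\}$ yields $u$ by means of $t$. The identities~\eqref{eq:yield} hold in $G$, so $t(u_1,\dots,u_m)=u$ in $G^K$. Since $t$ is additive, $u$ satisfies every homogeneous linear equation with integer coefficients that all $u_i$ satisfy. So $u$ lies in the subspace.
\end{proof}

\begin{lemma}\label{lem:affine-hard}
If $\bfA$ has an affine factor, then $\CSP(\bfA)$ is not constant-query testable.
\end{lemma}

\begin{proof}
Take $\Sigma=\bbZ_\ell$ from Lemma~\ref{lem:subspaces}. Let $X=\{0,1\}^{2d}$, with coordinate functions $x_1,y_1,\dots,x_d,y_d:X\to\bbZ_\ell$. An \emph{$i$-square} consists of four points $v_{00},v_{01},v_{10},v_{11}$ that differ only in $(x_i,y_i)$. For every $i$ and every $i$-square, require
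\[
f(v_{00})-f(v_{01})-f(v_{10})+f(v_{11})=0.
\]
These are checks by Lemma~\ref{lem:subspaces} and Example~\ref{ex:order}. Let $C_0$ be the space of constant functions, and put
\[
C_i=C_{i-1}+x_iC_{i-1}+y_iC_{i-1}.
\]
Choose $f_i$ uniformly from $C_d$, and let $f_i'=f_i+x_iy_i$.

On each $j$-square, a member of $C_d$ is a linear combination of $1$, $x_j$, and $y_j$. This gives (a). The word $f_i'$ fails all $|X|/4$ of the $i$-squares, which gives (b).

For (c), the chain $C_0|_Q\subseteq\dots\subseteq C_d|_Q$ of subspaces of $\bbZ_\ell^Q$ has at most $|Q|$ strict steps. Suppose that $C_{i-1}|_Q=C_i|_Q$. This space contains $1$ and is closed under multiplication by $x_i$ and by $y_i$, so it contains $x_iy_i|_Q$. Hence both $f_i|_Q$ and $f_i'|_Q$ are uniform on $C_d|_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:csp}]
Part (1) follows from Theorem~\ref{the:const}. Part (2) follows from Lemma~\ref{lem:no-maltsev} if there is no Maltsev polymorphism, and from Corollary~\ref{cor:affine} and Lemma~\ref{lem:affine-hard} if there is one.
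\end{proof}

\section{Sublinear-Query Testability}\label{sec:sublin}

We follow the sampling argument of~\cite{BY,CVY16}, and handle weights by splitting variables into tokens.

\begin{theorem}\label{the:sublin}
If $\bfA$ has a $(k+1)$-ary near-unanimity polymorphism, then $\eCSP(\bfA)$ has a tester with one-sided error and $O(n^{1-1/k}\epsilon^{-1/k})$ queries.
\end{theorem}

\begin{proof}
Let $\rho=(2k/(\epsilon n))^{1/k}$. If $\rho\ge1$, read all of $f$. Otherwise give each variable $x$ exactly $\lceil n\bw(x)\rceil$ tokens, at most $2n$ in total, and select each token independently with probability $\rho$. Accept if more than $12\rho n$ tokens are selected, which has probability at most $1/6$. Otherwise query their owners, and accept exactly when these form an extendable set. A satisfying assignment is always accepted.

Let $f$ be $\epsilon$-far. Call a set of at most $k$ tokens \emph{violated} if its set of owners is not extendable. Take a maximal family of disjoint violated sets. By maximality and Lemma~\ref{lem:helly}, the variables that own an uncovered token form an extendable set. The other variables thus have weight more than $\epsilon$. So the family covers more than $\epsilon n$ tokens and has more than $\epsilon n/k$ members. The probability that no member is entirely selected is at most $(1-\rho^k)^{\epsilon n/k}\le e^{-2}$. Hence we accept with probability at most $1/6+e^{-2}<1/3$.
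\end{proof}

\section{Non Sublinear-Query Testability}\label{sec:non-sublin}

\begin{lemma}\label{lem:no-nu}
If $\bfA$ has no near-unanimity polymorphism, then there is a prime $\ell$ such that every linear subspace of every $\bbZ_\ell^K$ is closed.
\end{lemma}

\begin{proof}
If all nonempty relations over $\{0,1\}$ are closed, take $\ell=2$. Otherwise some $\{u_1,\dots,u_m\}\subseteq\{0,1\}^k$ yields a word $u$ outside it, by means of a term $t$. The sets $D_j=\{i\mid u_i(j)\ne u(j)\}$ for $j\in[k]$ cover $[m]$, and for each $j$,
\begin{equation}\label{eq:cube}
\text{$t$ returns $x$ when its arguments in $D_j$ are $y$ and the others are $x$.}
\end{equation}
(Such a $t$ is called a cube term.) We will find $B$, $c$, and $P$ as in Lemma~\ref{lem:group}. Lemma~\ref{lem:subspaces} then finishes the proof.

\medskip\noindent\emph{Choice of $B$.}
Say that a term $s$ \emph{absorbs} $c\in F$ if $s(0,\dots,0,c,0,\dots,0)=0$ for each position of $c$. By hypothesis, no term absorbs $1$. Let $B$ be minimal among the subuniverses of $F$ that contain $0$ and whose elements are not all absorbed by a single term. We claim that
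\begin{equation}\label{eq:full}
\text{if no term absorbs $c\in B$, then $L_c=B$.}
\end{equation}
Given $i\in[m]$, pick $j$ with $i\in D_j$. Substitute into $t$ the variable $z$ at $i$, $y$ on the rest of $D_j$, and $x$ elsewhere. By~\eqref{eq:cube}, the resulting term shows that $t(0,\dots,c,\dots,0)\in L_c$, where $c$ is at position $i$. If $L_c\subsetneq B$, then by minimality some term $s$ absorbs all of $L_c$. The term $s(t(\cdots),\dots,t(\cdots))$, on disjoint sets of variables, then absorbs $c$. This proves~\eqref{eq:full}.

Fix $M\ge k+2$ such that each element of $B$ that is absorbed by some term is absorbed by one of arity at most $M$. Put $N=M|B|$.

\medskip\noindent\emph{Choice of $c$.}
Write $\zero$ for the all-$0$ tuple, and $be_j$ for the tuple with $b$ at $j$ and $0$ elsewhere. The tuples $(s(be_i))_{(i,b)\in[N]\times B}$, for all $N$-ary terms $s$, form a subuniverse. By the choice of $B$, it omits $\zero$. Project it to a minimal set $I$ of coordinates on which it still omits $\zero$. The tuple given by the $i$th projection term vanishes outside $\{i\}\times B$, so $I$ meets each of these sets and $|I|\ge N$. Enlarge the projected relation to a maximal subuniverse $R\subseteq B^I$ that omits $\zero$. By the minimality of $I$, for each $j\in I$ there is $c_j\in B$ with $c_je_j\in R$.

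If $R$ is not rectangular at $j$, we choose $c_j$ with more care. Write coordinate $j$ last. The subuniverse
\[
\{(a,b')\mid \exists a',b:\ (a,b),(a',b),(a',b')\in R\}
\]
properly contains $R$, so it contains $\zero$. We can therefore choose $c_j$ and a tuple $a_j$ with
\begin{equation}\label{eq:fork}
(\zero,c_j),\ (a_j,c_j),\ (a_j,0)\in R.
\end{equation}

By the pigeonhole principle, $c_j$ takes a single value $c$ on a set $J$ of $M$ coordinates. A term of arity at most $M$ that absorbs $c$ would map distinct tuples $ce_j$, $j\in J$, to $\zero$. So no term absorbs $c$, and $L_c=B$ by~\eqref{eq:full}.

\medskip\noindent\emph{Choice of $P$.}
We claim that $R$ is rectangular at some $j\in J$. Suppose not. Since $c\in L_c$, some term $g$ has $g(x,y,y)\approx x$ and $g(0,0,c)=c$. For each $j\in J$, again written last, \eqref{eq:fork} shows that
\[
(a,0)\in R\quad\Longrightarrow\quad (a,c)=g\bigl((a,0),(a_j,0),(a_j,c)\bigr)\in R.
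\]
Starting from the tuples $ce_j$, we find that $R$ contains every tuple that is $c$ on a nonempty subset of $J$ and $0$ elsewhere. Name $k$ elements of $J$ as $1,\dots,k$. For $i\in[m]$, let $r_i\in R$ be the tuple for the nonempty set $\{j\mid i\in D_j\}$. Then $t(r_1,\dots,r_m)=\zero$ by~\eqref{eq:cube}, a contradiction.

Take three coordinates in $J$ such that $R$ is rectangular at the last one. Fixing all other coordinates of $R$ to $0$ gives the required relation $P$.
\end{proof}

\begin{theorem}\label{the:linear}
If $\bfA$ has no near-unanimity polymorphism, then for some $\epsilon>0$ every tester for $\eCSP(\bfA)$ makes $\Omega(n)$ queries, even with two-sided error.
\end{theorem}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem:no-nu}, and let $N$ be a positive multiple of $40$. A Hamming ball of radius $N/20$ in $\bbZ_\ell^N$ has at most $2^{H(1/20)N}\ell^{N/20}<\ell^{N/2}$ points, where $H$ is the binary entropy function. So we can choose $N$ vectors in $\bbZ_\ell^{N/2}$ in turn, none a linear combination of at most $N/20$ earlier ones. Let $C\subseteq\bbZ_\ell^N$ be the row space of the matrix with these columns. Any $N/20$ columns are independent, so a uniform word from any coset of $C$ is uniform on any $N/20$ positions. Since $|C|\le\ell^{N/2}$, the same bound on balls gives a word $z$ at distance more than $N/20$ from $C$.

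Apply Lemma~\ref{lem:reduction} to the pairs $(K,C|_K)$ with $K\subseteq[N]$ and $|K|\ge19N/20$. These are checks by Lemma~\ref{lem:no-nu} and Example~\ref{ex:order}. Quantify all variables of weight zero, which changes no distances. There remain $n\le|A|^\ell N$ free variables, and each query to $\hat f$ is answered by reading one letter of $f$.

If $f\in C$, then $\hat f$ is satisfying. If $f\in z+C$, then $f$ fails every check, so $\hat f$ is $|A|^{-\ell}/20$-far. For $f$ uniform in either set, the first $N/20$ distinct positions read carry independent uniform letters, even if they are chosen adaptively. So a tester needs more than $N/20$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:ecsp}]
Part (1) is Theorem~\ref{the:const}. Part (2) follows from Theorem~\ref{the:sublin} and Lemma~\ref{lem:no-maltsev}. For part (3), by Theorem~\ref{the:linear} it suffices to exclude a near-unanimity polymorphism $t$. If there were one, then $\bfA$ would have a Maltsev but no majority polymorphism, since neither (1) nor (2) applies. Corollary~\ref{cor:affine} would give an affine factor $G$. With $o$ its neutral element, every $x\in G$ would satisfy
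\[
x=t(x,\dots,x)=t(x,o,\dots,o)+\dots+t(o,\dots,o,x)=o,
\]
contrary to $|G|\ge2$.
\end{proof}

\end{document}
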